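\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\DeclareMathOperator{\cop}{{\sf cop}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\let\le\leqslant
\let\ge\geqslant

\title{Cops and a slightly faster robber in the grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two cops catch a robber in the $n\times n$ grid when all players have the same speed. Nisse and Suchan proved in 2008 that $\Omega(\sqrt{\log n})$ cops are needed when the robber has speed $2$ and the cops have speed $1$. We show that the right order is polynomial in $n$, and that this happens as soon as the robber has any speed advantage.
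\begin{itemize}
\item At least $\frac14 n^{1/12}$ cops are needed against a robber of speed $2$.
\item If the robber is $1+\eps$ times as fast as the cops, with $0<\eps\le \frac12$, then the number of cops needed is $n^{\Theta(1/\log(1/\eps))}$ for large $n$. The constants in the exponent are absolute.
\item In the unit disc, a man of speed $1+\eps$ can stay forever at distance at least $m^{-C}$ from $m\ge 2$ lions of speed $1$, where $C$ depends only on $\eps$.
\end{itemize}
The lower bounds come from running, at all scales at once, a manoeuvre similar to one that Esperet, Gahlawat and Giocanti used against a single cop of large reach.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the cops and robber game in which the players have different speeds. In each round every cop travels a distance of at most $s_c$, and then the robber follows a path of length at most $s_r$. The cops have a reach $\rho\ge 0$: they win if one of them is ever within distance $\rho$ of the robber. We write $\cop(G;s_c,s_r,\rho)$ for the least number of cops that can force a win in a graph $G$. Precise rules are given in Section~\ref{sec:prel}.

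The basic test case is the $n\times n$ grid $G_n$. Let $f_s(n)=\cop(G_n;1,s,0)$. We have $f_1(n)=2$ for $n\ge 2$ \cite{MM87}, and $f_s(n)\le n$ for every $s$, since a row of cops can sweep the grid.

\subsection*{A robber of speed 2}
Nisse and Suchan \cite{NS08} (see also \cite{FGKNS10}) proved that $f_2(n)=\Omega(\sqrt{\log n})$. Balister, Bollob\'as, Narayanan and Shaw \cite{BBNS17} obtained the stronger bound $f_s(n)\ge\exp(\Omega(\log n/\log\log n))$ for $s=10^{25}$, and raised the problem of proving a polynomial lower bound for some speed $s$. Gillott \cite{Gil25} improved on their bounds, and showed in particular that $f_2(n)=O(n^{0.999})$. To our knowledge, all improvements of the lower bound of Nisse and Suchan require a large speed, and for speed $2$ it was not known whether a polylogarithmic number of cops is enough. Our first result is a polynomial lower bound at this speed, and hence at every speed $s\ge 2$.

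\begin{theorem}\label{thm:two}
For every $n\ge 1$ we have $f_2(n)\ge \frac14\, n^{1/12}$.
\end{theorem}

With Gillott's upper bound, this shows that $\log f_2(n)/\log n$ stays away from both $0$ and $1$ as $n\to\infty$. We do not determine the exact exponent.

\subsection*{Arbitrary speeds}
Theorem~\ref{thm:two} is a special case of a result that allows any speed advantage and any reach. The cops may even use a larger graph, provided that it offers no shortcut between vertices of the grid.

\begin{theorem}\label{thm:lower}
Let $s_r>s_c\ge 1$ and $\rho\ge0$ be integers, let $\eps=(s_r-s_c)/s_c$, and let $a=1+\lceil 1/\eps\rceil$. If a connected graph $G$ contains $G_n$ as an isometric subgraph, then
\[
\cop(G;s_c,s_r,\rho)\ge \frac12\left(\frac{n}{75(s_c+\rho+2)}\right)^{1/\log_2(400a^3)}.
\]
\end{theorem}

The exponent tends to $0$ with $\eps$, but only logarithmically. We prove that this is the true behaviour.

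\begin{theorem}\label{thm:upper}
Let $s_r>s_c\ge 1$ and $\rho\ge0$ be integers, and assume that $\eps=(s_r-s_c)/s_c$ is at most $\frac12$. Then
\[
\cop(G_n;s_c,s_r,\rho)\le 4(2s_c+7)^2\, n^{2/\log_2(1/\eps)}.
\]
\end{theorem}

Thus, for fixed speeds and reach, every limit point of $\log\cop(G_n;s_c,s_r,\rho)/\log n$ lies between
\[
\frac{1/3-o(1)}{\log_2(1/\eps)}\qquad\text{and}\qquad\frac{2}{\log_2(1/\eps)},
\]
where $o(1)$ tends to $0$ with $\eps$.

\subsection*{Lions and man}
In the continuous version of the game, $m$ lions of speed $1$ chase a man of speed $1+\eps$. It is known that the man can escape \cite{Che76,AHRW20}. The strategies in these papers deal with one lion at a time, each at a smaller scale than the previous one. We show that the man can keep a distance that is only polynomially small in $m$.

\begin{theorem}\label{thm:lions}
For every $\eps>0$ there is a constant $C$ such that, for all $m\ge2$, a man of speed $1+\eps$ in the Euclidean unit disc can stay forever at distance at least $m^{-C}$ from $m$ lions of speed $1$. One can take $C=O(\eps^{-1/2}\log(1/\eps))$ as $\eps\to0$.
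\end{theorem}

Here the man chooses his starting point after the lions. A polynomial bound is the best one can hope for, since a row of lions sweeping the disc comes within distance $O(1/m)$ of him.

\subsection*{One manoeuvre at every scale}
The idea of committing to a route at the scale of the reach appears in the work of Esperet, Gahlawat and Giocanti \cite{EGG26} on the coarse games of \cite{LMR23}. In the strong version of these games, the cops choose their reach $\rho$ after the robber has chosen his speed. The robber of \cite{EGG26} answers by playing at the scale of $\rho$. He waits until a cop comes within a distance proportional to $\rho$, picks a route that the cops cannot get to in time, and commits to it for a time proportional to $\rho$. Against one cop, the two directions of a geodesic give enough choice \cite[Section 4]{EGG26}. Against $m$ cops in $\mathbb Z^2$, he uses $m+1$ routes and a speed of order $m^2s_c$ \cite[Section 6]{EGG26}.

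The speed needed for the one-cop manoeuvre does not depend on the scale. We regard a crowd of $2^j$ cops as a single cop of large reach, and perform a similar manoeuvre for all $j$ simultaneously. We call it a \emph{sidestep}.

The difficulty is that small sidesteps delay large ones. If each scale cost a fixed fraction of the robber's speed, he would soon be slower than the cops. We avoid this by charging the lost time to the cops who cause it. A sidestep at scale $j$ needs $2^j$ cops, and these are left behind for as long as the robber keeps his general direction. The total delay caused by all smaller scales is then comparable to the duration of one sidestep at the largest of them.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains the rules and an auxiliary game that covers both the grid and the disc. Section~\ref{sec:evasion} gives the robber's strategy in this game. We deduce Theorems~\ref{thm:two} and~\ref{thm:lower} in Section~\ref{sec:grid}, prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}, and prove Theorem~\ref{thm:lions} in Section~\ref{sec:lions}. Section~\ref{sec:open} lists some open questions.

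\subsection*{Related work}
The strategies of \cite{NS08,BBNS17} are also hierarchical. We take two ideas from \cite{BBNS17}: the number of nearby cops is halved from one scale to the next, and a crowd that has been passed cannot catch up. That paper in turn builds on the solutions of the three-dimensional angel problem \cite{BL06,Kut05}. It bounds the time lost at each scale by its worst case and multiplies these losses, which forces a large speed and scales that grow faster than geometrically. Its authors suggest adapting a solution of the two-dimensional angel problem, and our charging argument is in the spirit of the one by G\'acs \cite{Gac07}, where time is bounded in terms of the mass of the obstacles met. The proofs below do not rely on any of these results.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs and distances}
Distances in graphs and metric spaces are denoted by $d(\cdot,\cdot)$. The grid $G_n$ has vertex set $\{1,\ldots,n\}^2$, and two vertices are adjacent if they are at $\ell_1$-distance $1$. Its graph distance is the $\ell_1$-distance, whose norm we denote by $\|\cdot\|_1$. A subgraph is \emph{isometric} if its own distances agree with those of the host graph.

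\subsection{Cops and robber}
We use the rules of \cite{LMR23,EGG26}. The cops choose their initial vertices, and then the robber chooses his. In each round, every cop first moves to a vertex at distance at most $s_c$ from its current one. If some cop is now within distance $\rho$ of the robber, the cops win. Otherwise the robber follows a path of length at most $s_r$, all of whose vertices are at distance more than $\rho$ from all the cops. Several cops may share a vertex, and both sides have perfect information. For $s_c=1$ and $\rho=0$ this is the game of \cite{NS08,BBNS17}.

\subsection{Planes and turns}
A \emph{plane} $\Pi$ is either $\mathbb Z^2$ with the $\ell_1$-norm or $\mathbb R^2$ with the Euclidean norm. In both cases we write $\|\cdot\|$ for the norm, so that $\|x\|\le\|x\|_1\le 2\|x\|$. A plane comes with a finite set $\U\subseteq\Pi$ of unit vectors, called \emph{directions}. We require that $\U$ contains $(1,0)$ and is invariant under rotation by a right angle.

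Let $e,v\in\U$ be perpendicular, let $\eta\ge0$, and let $K\ge1$ be an integer. Given $u_1,\ldots,u_K\in\U$, set $u_i=e$ for $i>K$, and let $\gamma:[0,\infty)\to\mathbb R^2$ be the path that starts at $0$ and has velocity $u_i$ on $[i-1,i]$. We call $u_1,\ldots,u_K$ an \emph{$(\eta,K)$-turn from $v$ to $e$} if $u_1=v$ and
\begin{equation}\label{eq:turn}
\|\gamma(x)\|\ge(1-\eta)x\qquad\text{for all }x\ge0.
\end{equation}
The plane \emph{has $(\eta,K)$-turns} if such a sequence exists for every perpendicular pair $e,v\in\U$.

The main example is $\mathbb Z^2$ with its four directions. It has $(0,1)$-turns, because a path that follows $v$ and then $e$ is a geodesic. A reader interested only in the grid can take $\eta=0$ and $K=1$ throughout.

\subsection{The step game}
It is convenient to measure time by the number of unit steps taken by the robber. The \emph{step game} has real parameters $0\le\sigma<1$ and $R>0$, and an integer parameter $b\ge2$. It is played in a metric space that contains an isometric copy of the \emph{arena} $\{x\in\Pi:\|x\|_1\le R\}$.

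Each cop $c$ chooses a position $c(-1)$, and the robber then chooses a point $p(0)$ of the arena. At each time $t=0,1,2,\ldots$, each cop chooses a position $c(t)$, and then the robber performs \emph{step $t$}: he moves to a point $p(t+1)\in p(t)+\U$ of the arena. The cops must obey
\begin{equation}\label{eq:speed}
d(c(t),c(t'))\le\sigma(t'-t)+b-2\qquad\text{for all }-1\le t\le t'.
\end{equation}
We will often use the following consequence of \eqref{eq:speed}. The distance from the robber to a given cop changes by at most $b$ between two consecutive times, and by at most $2\tau+b$ between two times that differ by $\tau$.

A cop $c$ is \emph{$r$-close at time $t$} if $d(c(t),p(t))\le r$. An \emph{interval} is a finite set of consecutive integers, which we view both as times and as steps.

\section{Sidesteps at all scales}\label{sec:evasion}

All our lower bounds follow from the next theorem.

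\begin{theorem}\label{thm:step}
Consider the step game in a plane that has $(\eta,K)$-turns. Let $a\ge2$ be an integer with $\sigma\le1-\eta-1/a$, and set $M=400Ka^3$. Let $k\ge1$ be an integer with $R\ge37bM^k$. Against fewer than $2^k$ cops, the robber can play forever in such a way that no cop is ever $b$-close.
\end{theorem}

\subsection{The strategy}
For $0\le j\le k$ we set
\[
\beta_j=bM^j,\qquad \ell_j=12a\beta_j,\qquad L_j=40a^2\beta_j,\qquad T_j=100a^3\beta_j,\qquad W_j=16aKT_j.
\]
All these numbers are integers, and
\[
\beta_{j+1}=4KT_j,\qquad \ell_{j+1}=3W_j.
\]
At scale $j$, the robber reacts when $2^j$ cops are $L_j$-close, and his aim is that $2^j$ cops are never $\ell_j$-close.

\medskip\noindent\textbf{The initial position.}
We choose points $q_k,q_{k-1},\ldots,q_0$ such that fewer than $2^j$ cops $c$ satisfy $d(c(-1),q_j)\le2L_j$. Take $q_k=0$. Given $q_{j+1}$, consider the balls of radius $2L_j$ around the two points $q_{j+1}\pm(2L_j+1,0)$. They are disjoint and lie in the ball of radius $2L_{j+1}$ around $q_{j+1}$. One of them thus contains fewer than $2^j$ cops, and we let $q_j$ be its centre. For $1\le j\le k$ we have
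\[
\sum_{i<j}(2L_i+1)\le4L_{j-1}\le\beta_j.
\]
Hence all these points lie in the arena, and $\|q_0-q_j\|_1\le\beta_j$ for all $j$.

The robber starts at $p(0)=q_0$. If a cop $c$ is $L_j$-close at time $0$, then $d(c(-1),q_j)\le L_j+b+\beta_j\le2L_j$. Therefore
\begin{equation}\label{eq:start}
\text{for each $0\le j\le k$, fewer than $2^j$ cops are $L_j$-close at time $0$.}
\end{equation}

\medskip\noindent\textbf{Headings.}
At each time $t$ the robber computes directions $h_k(t),h_{k-1}(t),\ldots,h_0(t)$, in this order, and moves to $p(t+1)=p(t)+h_0(t)$. We call $h_j$ the \emph{heading at scale $j$}.

The heading $h_k$ serves to keep him in the arena. Divide the steps into consecutive \emph{phases} of $P=6\beta_k$ steps. At the beginning of a phase, the robber picks a coordinate of his position with the largest absolute value. Throughout the phase, $h_k$ is the direction along this axis that initially points towards $0$. The choice is arbitrary if he is at the origin.

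Now let $j<k$. The robber \emph{starts a $j$-sidestep} at time $t$ if at least $2^j$ cops are $L_j$-close at time $t$, and step $t$ does not belong to a $j$-sidestep started earlier. In this case let $e=h_{j+1}(t)$. For each of the two directions $v$ perpendicular to $e$, say that a cop $c$ is \emph{ahead in direction $v$} if
\[
d(c(t),\,p(t)+T_jv)<T_j.
\]
The points $p(t)\pm T_jv$ are at distance $2T_j$, so no cop is ahead in both directions. The robber chooses $v$ so that at most half of the $\ell_{j+1}$-close cops are ahead in direction $v$. He then fixes an $(\eta,K)$-turn $u_1,\ldots,u_K$ from $v$ to $e$.

The sidestep consists of the $KT_j$ steps $t,\ldots,t+KT_j-1$. These are divided into $K$ consecutive \emph{legs} of $T_j$ steps, and we set $h_j=u_i$ on the $i$-th leg. If step $t$ belongs to no $j$-sidestep, we set $h_j(t)=h_{j+1}(t)$.

\medskip

In words, the robber obeys the sidestep of smallest scale that is in progress. A sidestep always ends after its prescribed number of steps, even if some of them were spent on smaller sidesteps.

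\subsection{The analysis}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Call a time $t$ \emph{good} if $\|p(t)\|_1\le36\beta_k$ and, for each $0\le j\le k$, fewer than $2^j$ cops are $\ell_j$-close at time $t$. At a good time no cop is $b$-close, by the case $j=0$. Moreover the points $p(t)+\tau v$, with $v\in\U$ and $\tau\in\{0,\ldots,T_{k-1}\}$, all lie in the arena. So the strategy is well defined at a good time, and the robber's step is legal. It thus suffices to show that all times are good.

Time $0$ is good by \eqref{eq:start}. Let $t^*\ge1$, and assume that all times in $[0,t^*)$ are good. We will prove that $t^*$ is good. We first note that only few cops matter at scale $j$ during $W_j$ steps.

\begin{claim}\label{cl:local}
Let $j<k$ and $0\le t<t^*$. Every cop that is $L_j$-close at some time $t'$ with $t\le t'\le\min(t+W_j,t^*)$ is $\ell_{j+1}$-close at time $t$. In particular, there are fewer than $2^{j+1}$ such cops.
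\end{claim}

\begin{proof}
At time $t$, such a cop is within distance $L_j+2W_j+b\le3W_j=\ell_{j+1}$ of the robber. The bound on their number holds because $t$ is good.
\end{proof}

For an interval $I\subseteq[0,t^*)$, let $m_j(I)$ be the number of cops that are $\ell_j$-close at some time of $I$. The core of the proof is the following bound on the delay caused by the scales below $j$.

\begin{itemize}
\item[$(\ast_j)$] \emph{If $h_j$ is constant on an interval $I\subseteq[0,t^*)$, then the number of steps $t\in I$ with $h_0(t)\ne h_j(t)$ is at most $\beta_j\bigl(1+m_j(I)/2^j\bigr)$.}
\end{itemize}

This bound does not involve the length of $I$. Suppose that $(\ast_j)$ holds for some $j<k$, and let $I$ be as in $(\ast_j)$ with $|I|\le W_j$. Then $m_j(I)<2^{j+1}$ by Claim~\ref{cl:local}. So at most $3\beta_j$ steps of $I$ have $h_0\ne h_j$, and
\begin{equation}\label{eq:dev}
\Bigl\|\sum_{t\in I}h_0(t)-\sum_{t\in I}h_j(t)\Bigr\|\le6\beta_j.
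\end{equation}

We now show that a sidestep shakes off the cops that caused it.

\begin{claim}\label{cl:shake}
Let $j<k$ and assume $(\ast_j)$. Suppose that a $j$-sidestep starts at time $t$, and let $t'$ satisfy $t+T_j\le t'\le\min(t+W_j,t^*)$. Assume that $h_j$ is equal to $h_{j+1}(t)$ on all steps in $[t+KT_j,t')$, if there are any. Then fewer than $2^j$ cops are $L_j$-close at time $t'$.
\end{claim}

\begin{proof}
Let $\tau=t'-t$ and $x=\tau/T_j\ge1$, and let $\gamma$ be the path associated with the turn used by the sidestep. The sum of the headings $h_j$ over the steps in $[t,t')$ is $T_j\gamma(x)$. These steps split into at most $x+1$ intervals of size at most $T_j$, on each of which $h_j$ is constant. By \eqref{eq:turn} and \eqref{eq:dev},
\[
d(p(t),p(t'))\ge(1-\eta)\tau-6(x+1)\beta_j.
\]
Let $c$ be a cop that is $L_j$-close at time $t$. Then $d(p(t),c(t'))\le L_j+\sigma\tau+\beta_j$ by \eqref{eq:speed}. Since $1-\eta-\sigma\ge1/a$, we get
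\[
d(c(t'),p(t'))\ge\frac{\tau}{a}-L_j-(6x+7)\beta_j=\bigl((100a^2-6)x-40a^2-7\bigr)\beta_j>40a^2\beta_j=L_j.
\]
So none of the cops that are $L_j$-close at time $t$ is $L_j$-close at time $t'$. There are at least $2^j$ of them, because a sidestep starts at time $t$. By Claim~\ref{cl:local}, fewer than $2^{j+1}$ cops are $L_j$-close at one of the times $t$ and $t'$. The claim follows.
\end{proof}

\begin{claim}\label{cl:delay}
Property $(\ast_j)$ holds for all $0\le j\le k$.
\end{claim}

\begin{proof}
Property $(\ast_0)$ is trivial. Let $j<k$ and assume $(\ast_j)$. Consider an interval $I\subseteq[0,t^*)$ on which $h_{j+1}$ is constant. Let $m=m_{j+1}(I)$, and let $q$ be the number of $j$-sidesteps that start in $I$. At most $q+1$ such sidesteps meet $I$.

Cut $I$ wherever a leg of a $j$-sidestep begins or ends. This produces at most $(q+1)(K+1)\le2K(q+1)$ intervals, which we call \emph{pieces}. The heading $h_j$ is constant on each piece. Call a step of $I$ \emph{lost} if $h_0\ne h_{j+1}$ at this step. A lost step either belongs to a $j$-sidestep or satisfies $h_0\ne h_j$.

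\smallskip
\emph{A first bound on the lost steps.}
Suppose that two consecutive $j$-sidesteps start at times $t<t'$ in $I$. Between the end of the first and the start of the second, $h_j$ is equal to $h_{j+1}(t)$. At least $2^j$ cops are $L_j$-close at time $t'$, so Claim~\ref{cl:shake} implies that $t'-t>W_j$.

Call a subinterval of $I$ of size at most $W_j$ a \emph{window}. At most one $j$-sidestep starts in a window. Hence a window meets at most two $j$-sidesteps, and at most $2K+2\le4K$ pieces. In the window, each of these pieces has at most $3\beta_j$ steps with $h_0\ne h_j$. The number of lost steps in a window is therefore at most
\[
2KT_j+12K\beta_j\le3KT_j.
\]

\smallskip
\emph{Each cop is met within a single window.}
Let $t<t'$ be times in $I$, and let $\tau=t'-t$. The steps in $[t,t')$ are covered by at most $\tau/W_j+1$ windows, and all those that are not lost have the same direction. So
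\[
d(p(t),p(t'))\ge\tau-6KT_j\Bigl(\frac{\tau}{W_j}+1\Bigr)=\tau-\frac{3\tau}{8a}-6KT_j.
\]
If some cop is $L_j$-close at both times $t$ and $t'$, then also
\[
d(p(t),p(t'))\le2L_j+b+\sigma\tau\le KT_j+\tau-\frac{\tau}{a}.
\]
Together these give $5\tau/(8a)\le7KT_j$, and so $\tau<W_j$. Thus, for each cop, the times of $I$ at which it is $L_j$-close all lie in one window.

\smallskip
\emph{Charging the cops.}
At most $m$ cops are $L_j$-close at some time of $I$, since $L_j\le\ell_{j+1}$. By the previous paragraph, each of them is $L_j$-close at the start of at most one of our $q$ sidesteps. Each start requires $2^j$ such cops, so $q\le m/2^j$. Similarly, each cop is counted in $m_j(J)$ for at most $4K$ pieces $J$, so $\sum_Jm_j(J)\le4Km$.

We now apply $(\ast_j)$ to every piece. The number of lost steps in $I$ is at most
\begin{align*}
(q+1)KT_j+\sum_J\beta_j\Bigl(1+\frac{m_j(J)}{2^j}\Bigr)
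&\le(q+1)K(T_j+2\beta_j)+4K\beta_j\,\frac{m}{2^j}\\
&\le K(T_j+6\beta_j)\Bigl(1+\frac{m}{2^j}\Bigr)\\
&\le4KT_j\Bigl(1+\frac{m}{2^{j+1}}\Bigr).
\end{align*}
Since $4KT_j=\beta_{j+1}$, this proves $(\ast_{j+1})$.
\end{proof}

It remains to check the two conditions that make $t^*$ good.

\begin{claim}\label{cl:few}
For each $0\le j\le k$, fewer than $2^j$ cops are $\ell_j$-close at time $t^*$.
\end{claim}

\begin{proof}
For $j=k$ this is our assumption on the number of cops, so let $j<k$. If step $t^*-1$ belongs to no $j$-sidestep, then fewer than $2^j$ cops are $L_j$-close at time $t^*-1$. The claim then follows from $\ell_j+b\le L_j$.

Assume now that step $t^*-1$ belongs to a $j$-sidestep. Let $t$ be its starting time, let $v$ be the direction of its first leg, and set $\tau=t^*-t\le KT_j$. If $\tau\ge T_j$, the claim follows from Claim~\ref{cl:shake}. So we may assume that $\tau<T_j$. By \eqref{eq:dev}, the point $p(t^*)$ is then within distance $6\beta_j$ of $p(t)+\tau v$. Let $c$ be any cop that is $\ell_j$-close at time $t^*$. We distinguish two cases.

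Suppose first that $\tau>a(\ell_j+7\beta_j)$. Then
\[
d(c(t),p(t)+\tau v)\le\ell_j+7\beta_j+\tau-\frac{\tau}{a}<\tau,
\]
and hence $d(c(t),p(t)+T_jv)<T_j$. So $c$ was ahead in direction $v$ at time $t$. It was also $\ell_{j+1}$-close at that time, by Claim~\ref{cl:local}. Fewer than $2^{j+1}$ cops were $\ell_{j+1}$-close, and by the choice of $v$ fewer than $2^j$ of them were ahead.

Suppose now that $\tau\le a(\ell_j+7\beta_j)$. Since $a\ge2$,
\[
d(c(t),p(t))\le\ell_j+2\tau+b\le(24a^2+26a+1)\beta_j\le L_j-b.
\]
We have $t\ge1$ by \eqref{eq:start}, and it follows that $c$ is $L_j$-close at time $t-1$. Step $t-1$ belongs to no $j$-sidestep. Indeed, it would be the last step of this sidestep, and Claim~\ref{cl:shake} would then prevent a new one from starting at time $t$. Hence fewer than $2^j$ cops are $L_j$-close at time $t-1$, which concludes the second case.
\end{proof}

\begin{claim}\label{cl:arena}
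We have $\|p(t^*)\|_1\le36\beta_k$.
\end{claim}

\begin{proof}
Consider a phase contained in $[0,t^*)$, which takes the robber from $x$ to $y$, and let $e$ be its heading. By $(\ast_k)$, at most $2\beta_k$ of its steps differ from $e$. Every direction has $\ell_1$-norm at most $2$, and $\|e\|_1=1$. So $\|y-(x+Pe)\|_1\le6\beta_k=P$.

If $\|x\|_1\ge2P$, then the coordinate chosen by the robber has absolute value at least $P$. In this case $\|x+Pe\|_1=\|x\|_1-P$, and so $\|y\|_1\le\|x\|_1$. If $\|x\|_1<2P$, then $\|y\|_1\le4P$. As $\|p(0)\|_1\le\beta_k$, every phase that begins by time $t^*$ begins at a point of $\ell_1$-norm at most $4P$. It follows that $\|p(t^*)\|_1\le6P=36\beta_k$.
\end{proof}

By Claims~\ref{cl:few} and~\ref{cl:arena}, the time $t^*$ is good. This completes the induction and the proof of Theorem~\ref{thm:step}.
\end{proof}

\section{The lower bound in the grid}\label{sec:grid}

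\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $\sigma=s_c/s_r$ and $b=s_c+\rho+2$. Then $1-\sigma=1/(1+1/\eps)\ge1/a$. We use the plane $\mathbb Z^2$ with $\eta=0$ and $K=1$, so that $M=400a^3$.

Let $k$ be the largest integer with $n\ge75bM^k$. If $k\le0$, the claimed bound is less than $1$ and there is nothing to prove. So assume that $k\ge1$. The grid $G_n$, and therefore $G$, contains an isometric copy of the arena with $R=37bM^k$.

The robber plays the step game, taking exactly $s_r$ steps in each round. Here $c(-1)$ is the initial position of a cop $c$, and $c(t)$ is its position when step $t$ is taken. The cops move only at the times that are multiples of $s_r$. There are at most $(t'-t)/s_r+1$ such times in $(t,t']$, so
\[
d(c(t),c(t'))\le\sigma(t'-t)+s_c,
\]
and \eqref{eq:speed} holds.

Against fewer than $2^k$ cops, Theorem~\ref{thm:step} ensures that $d(c(t),p(t))>b$ for every cop $c$ and every $t\ge0$. Both $p(t)$ and $p(t+1)$ are then at distance more than $\rho$ from $c(t)$. So the robber's moves are legal and he is never caught. By the maximality of $k$,
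\[
\cop(G;s_c,s_r,\rho)\ge2^k\ge\frac12\Bigl(\frac{n}{75b}\Bigr)^{1/\log_2M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $n<225$ the bound is less than $1$. For $n\ge225$, apply Theorem~\ref{thm:lower} with $s_c=1$, $s_r=2$ and $\rho=0$. Then $a=2$ and $400a^3=3200<2^{12}$. We obtain $f_2(n)\ge\frac12(n/225)^{1/12}\ge\frac14n^{1/12}$.
\end{proof}

We also obtain a stronger form of the theorem of \cite{EGG26} that $\mathbb Z^2$ has infinite strong cop number: the speed of the robber need not depend on the number of cops.

\begin{corollary}\label{cor:strong}
In $\mathbb Z^2$, a robber of speed $s_c+1$ can evade any number $m\ge1$ of cops of speed $s_c$ and reach $\rho$, while staying in a ball of finite radius around the origin. If his speed is $2s_c$, a ball of radius $O((s_c+\rho)m^{12})$ is enough.
\end{corollary}

\begin{proof}
Use the strategy in the proof of Theorem~\ref{thm:lower} with $k=\lfloor\log_2m\rfloor+1$. The robber stays within distance $37bM^k\le37bM\,m^{\log_2M}$ of the origin. For speed $2s_c$ we have $M=3200$.
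\end{proof}

\section{The upper bound in the grid}\label{sec:upper}

Four cops that surround a robber of their own speed can close in on him. If he is slightly faster, they still reduce the distance by a factor of about $\eps$. We iterate this, replacing each cop by a smaller formation of the same kind.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first play with \emph{virtual cops}. These are points of $\mathbb R^2$ that move by at most $s_c$ in $\ell_1$-norm in each round. We use the coordinates $u=x+y$ and $w=x-y$. Since $\|(x,y)\|_1=\max(|u|,|w|)$, a virtual cop can change each of $u$ and $w$ by up to $s_c$, independently of the other. For $j\ge0$, set
\[
r_j=\eps^{-j}+\frac{\eps s_c}{1-\eps}.
\]
Then $r_0\le s_c+1$, and $\eps(r_j+s_c)=r_{j-1}$ for $j\ge1$.

A \emph{$0$-squad} with centre $z$ is one virtual cop placed at $z$. For $j\ge1$, a \emph{$j$-squad} with centre $(u_0,w_0)$ consists of four $(j-1)$-squads, with centres $(u_0\pm r_j,w_0\pm r_j)$. It has $4^j$ virtual cops, and it can be translated rigidly at speed $s_c$. We say that a $j$-squad \emph{covers} the robber if, just after a move of the cops, he is within distance $r_j$ of its centre.

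\begin{claim}\label{cl:squad}
Let $j\ge1$. If a $j$-squad covers the robber, then its four $(j-1)$-squads can be moved rigidly so that, some rounds later, one of them covers the robber.
\end{claim}

\begin{proof}
Let $(u_0,w_0)$ be the centre of the squad. We keep the four smaller squads centred at the points $(u^\pm,w^\pm)$, where initially $u^\pm=u_0\pm r_j$ and $w^\pm=w_0\pm r_j$. In each round, each of these four numbers moves by $s_c$ towards the corresponding coordinate of the robber, and stops early if it reaches this coordinate. We do this for $T=\lceil r_j/s_c\rceil$ rounds.

Let $u$ denote the current first coordinate of the robber. Initially $u^-\le u\le u^+$. Suppose that $u$ lies in the open interval $(u^-+s_c,\,u^+-s_c)$ just before the cops move. Then $u^+-u^-$ decreases by $2s_c$, and $u$ lies between $u^-$ and $u^+$ just after the move. This cannot happen in all $T$ rounds, as the open interval would be empty in the last one.

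Consider the first round in which it does not happen, and assume by symmetry that $u\le u^-+s_c$ just before the cops move. We had $u\ge u^-$ before the last move of the robber, so $|u-u^-|\le s_r$. After the cops move, $|u-u^-|\le s_r-s_c$. In each later round, the value of $|u-u^-|$ after the move of the cops grows by at most $s_r-s_c$. At the end of the $T$-th move it is therefore at most
\[
(s_r-s_c)T\le\eps(r_j+s_c)=r_{j-1}.
\]
The same argument applies to the coordinate $w$. Hence one of the four points $(u^\pm,w^\pm)$ is within distance $r_{j-1}$ of the robber.
\end{proof}

Let $k=\lceil\log n/\log(1/\eps)\rceil$, so that $r_k\ge n$. Place a $k$-squad at the centre of the grid. It covers the robber wherever he starts, if we regard the initial placement as a move of the cops. Applying Claim~\ref{cl:squad} $k$ times, we reach a move of the cops after which some virtual cop is within distance $s_c+1$ of the robber.

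It remains to replace the virtual cops by real ones. With each virtual cop we associate a \emph{tracker}, which is a point of $\mathbb Z^2$ kept within distance $2$ of it. After the virtual cop moves, its tracker takes up to $s_c$ unit steps towards it, each along a coordinate in which they differ by at least $1$. Each such step reduces the distance by $1$, and if no step is available then the distance is less than $2$. So the distance is again at most $2$ after the move.

Let $\pi:\mathbb Z^2\to\{1,\ldots,n\}^2$ replace each coordinate by the nearest element of $\{1,\ldots,n\}$. This map fixes the grid and does not increase distances. For each tracker $z$ and each $v\in\mathbb Z^2$ with $\|v\|_1\le s_c+3$, we keep a real cop at $\pi(z+v)$. These cops have speed at most $s_c$. When a virtual cop is within distance $s_c+1$ of the robber, one of them occupies his vertex. The number of real cops is at most
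\[
(2s_c+7)^2\,4^k\le4(2s_c+7)^2\,n^{2/\log_2(1/\eps)}.\qedhere
\]
\end{proof}

\section{Lions and man}\label{sec:lions}

In the Euclidean plane, a right angle in the path of the man lets the lions cut the corner. He avoids this by turning through small angles, with longer and longer straight runs.

\begin{lemma}\label{lem:turn}
Let $a\ge2$ be an integer and let $h=\lceil2\sqrt a\,\rceil$. For a suitable set of directions, the Euclidean plane has $(1/a,K)$-turns for some $K\le(2a+1)^h$.
\end{lemma}

\begin{proof}
Let $\theta=\pi/(2h)$, and let $\U$ consist of the unit vectors whose angle is a multiple of $\theta$. Note that $\cos\theta\ge1-\theta^2/2\ge1-1/(2a)$. Given perpendicular $v,e\in\U$, let $v=v_0,v_1,\ldots,v_h=e$ be the directions from $v$ to $e$, with consecutive ones at angle $\theta$. Set $\Lambda=2a+1$. Our turn consists of $\Lambda^i$ copies of $v_i$, for $i=0,\ldots,h-1$ in this order. Its length is $K=\sum_{i<h}\Lambda^i\le\Lambda^h$.

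We check \eqref{eq:turn}, which is clear for $x\le1$. For $x>1$, let $v_i$ be the velocity of $\gamma$ just before time $x$. Then $1\le i\le h$ and $x\ge\Lambda^{i-1}$. The total time spent on $v_0,\ldots,v_{i-2}$ is at most $\Lambda^{i-1}/(\Lambda-1)\le x/(2a)$, and these directions have non-negative inner product with $v_i$. The remaining time is spent on $v_{i-1}$ and $v_i$. Hence
\[
\|\gamma(x)\|\ge\langle\gamma(x),v_i\rangle\ge\Bigl(1-\frac1{2a}\Bigr)x\cos\theta\ge\Bigl(1-\frac1a\Bigr)x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lions}]
Let $\sigma=1/(1+\eps)$ and $a=\lceil2+2/\eps\rceil$, so that $\sigma\le1-2/a$. Take $\eta=1/a$, and let $K$ be given by Lemma~\ref{lem:turn}. Set
\[
b=2,\qquad M=400Ka^3,\qquad k=\lfloor\log_2m\rfloor+1,\qquad R=74M^k.
\]
Rescale space so that the disc has radius $R$, and rescale time so that the man has speed $1$. The disc now contains the arena. The lions have speed $\sigma$, so their positions at integer times satisfy \eqref{eq:speed}, with $c(-1)=c(0)$.

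The man follows the strategy of Theorem~\ref{thm:step}, running along a straight segment between consecutive integer times. At integer times, all lions are at distance more than $2$ from him. Every time is within $\frac12$ of an integer, so they are always at distance more than $1$.

In the original scale, this distance is $1/R$. For $m\ge2$ we have $k\le2\log_2m$, and so $R\le m^C$ with $C=7+2\log_2M$. Finally, $\log M=O(\sqrt a\log a)$, which gives the stated bound on $C$.
\end{proof}

\section{Open questions}\label{sec:open}

We have not tried to optimise the constant $400$ in Theorem~\ref{thm:step}. The gap between our exponent $1/12$ and Gillott's exponent $0.999$ seems too large to be closed by such tuning.

\begin{question}
Does $\log f_2(n)/\log n$ converge? If so, what is its limit?
\end{question}

For a small speed advantage, the exponents in Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a factor that tends to $6$. Our robber divides the number of nearby cops by $2$ when the scale shrinks by about $\eps^3$. Our cops pay a factor of $4$ to shrink the scale by $\eps$.

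\begin{question}
Is there a constant $\kappa$ such that the exponent of $n$ in $\cop(G_n;s_c,s_r,0)$ is $(\kappa+o(1))/\log_2(1/\eps)$ as $\eps\to0$?
\end{question}

If $\kappa$ exists, it lies in $[\frac13,2]$. Finally, the factor $\eps^{-1/2}$ in Theorem~\ref{thm:lions} comes only from the length of the turns in Lemma~\ref{lem:turn}, and it has no counterpart in the grid.

\begin{question}
Does Theorem~\ref{thm:lions} hold with $C=O(\log(1/\eps))$?
\end{question}

\end{document}
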